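\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

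\title[Poisson kernel expansions]{Poisson kernel expansions in the singular spectrum and on hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman and Sabri expanded the absolutely continuous spectrum of a Schr\"odinger operator on a tree in Poisson kernels. We remove the spectral hypothesis. Suitably normalized Poisson kernels expand the whole continuous spectrum, and we determine exactly which eigenvalues they expand, as well as the range of the Fourier transform. We then go beyond trees. For every stationary potential on a hyperbolic Cayley graph, we construct vector-valued Poisson kernels on the Gromov boundary whose Fourier transform is unitary on the absolutely continuous subspace.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of results}
This paper deals with expansions of discrete Schr\"odinger operators in generalized eigenfunctions attached to points at infinity.

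Let $X$ be an infinite, connected, locally finite graph, let $V:X\to\R$, and consider
\[
H=\mathcal A+V,\qquad (\mathcal A\psi)(v)=\sum_{w\sim v}\psi(w).
\]
We always assume that $H$ is essentially self-adjoint on finitely supported functions. This is automatic if the degree is bounded. Let $G(v,w;\gamma)$ be the matrix of $(H-\gamma)^{-1}$.

If $X=\cT$ is a tree with origin $o$ and boundary $\partial\cT$, the Poisson kernel is
\[
P_{\gamma,\xi}(v)=\lim_{u\to\xi}\frac{G(v,u;\gamma)}{G(o,u;\gamma)},\qquad \xi\in\partial\cT,\quad \Im\gamma>0 .
\]
The main theorem of Anantharaman and Sabri \cite{AS} assumes that $\cT$ has bounded degree and that the spectrum is purely absolutely continuous in a Borel set $I$. It provides measures $\nu_E^{\rm AS}$ on $\partial\cT$ such that
\begin{equation}\label{eq:AS}
F(H)(v,w)=\int_I\int_{\partial\cT}F(E)\,P_{E+i0,\xi}(v)\overline{P_{E+i0,\xi}(w)}\,\dd\nu^{\rm AS}_E(\xi)\,\dd E
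\end{equation}
for bounded Borel $F$ vanishing outside $I$. The singular spectrum is carried by the null set of energies which is discarded in that construction. The same authors ask whether the construction extends to other graphs, such as Gromov-hyperbolic ones. We treat both issues.

Our first main result, Theorem~\ref{thm:tree}, holds on every locally finite tree, with no assumption on the spectrum. Let $\rho$ be a maximal spectral measure of $H$. We construct generalized eigenfunctions $P_{E,\xi}$ and measures $\nu_E$ such that
\begin{equation}\label{eq:main}
F(H)(v,w)=\int_\R\int F(E)\,P_{E,\xi}(v)\overline{P_{E,\xi}(w)}\,\dd\nu_E(\xi)\,\dd\rho(E)
\end{equation}
for all bounded Borel $F$. Unless $E$ is an eigenvalue, $\nu_E$ lives on $\partial\cT$, and $P_{E,\xi}$ is the limit of $P_{E+i\eta,\xi}$, normalized at a suitable vertex. Thus Poisson kernels expand the singular continuous spectrum too. The measure $\nu_E$ is unique, up to moving mass between points which have the same kernel.

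At an eigenvalue, $\nu_E$ lives on vertices. Let $\Pi_E$ be the eigenprojection. We prove that $\Pi_E$ can be expanded over $\partial\cT$ if and only if each nonzero column $\Pi_E\delta_u$ is proportional to infinitely many nonzero columns. This holds almost surely for the Anderson model with an atomless single-site law, at any disorder. It fails for $\mathcal A$ on biregular trees.

We also find the range of the Fourier transform $\widehat f(E,\xi)=\sum_v\overline{P_{E,\xi}(v)}f(v)$. At absolutely continuous energies it fills $L^2(\nu_E)$. At singular energies some kernels coincide, and there is one further linear relation for each vertex of an explicit set, the branching nodes.

We then turn to other graphs. For any $X$ and any compactification $X\cup\partial X$, a compactness argument expands the continuous part $\Pi_c$ of the spectrum as
\begin{equation}\label{eq:main2}
[F(H)\Pi_c](v,w)=\int_\R\int_{\partial X}F(E)\sum_{j=1}^{N(E,\xi)}P_{E,\xi,j}(v)\overline{P_{E,\xi,j}(w)}\,\dd\lambda_E(\xi)\,\dd\rho_c(E).
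\end{equation}
Here $N(E,\xi)\le\infty$, and $P_{E,\xi,j}$ is a superposition of limits of normalized Green functions whose pole tends to $\xi$. The real questions are whether this expansion is canonical, and whether the Fourier transform is onto. Our second main result, Theorem~\ref{thm:hyp}, answers both positively on the absolutely continuous subspace, in two situations:
\begin{itemize}
\item $X$ and $V$ are arbitrary, and $\partial X$ is the space of ends;
\item $(X,V)$ is a unimodular random network of bounded degree, and $\partial X$ is its Floyd boundary, or its Gromov boundary if $X$ is hyperbolic.
\end{itemize}
The second case contains all periodic and all stationary random potentials on Cayley graphs of hyperbolic groups and on regular hyperbolic tilings. Remarks~\ref{rem:ladder} and~\ref{rem:snake} show that the index $j$ cannot be dropped, and that hyperbolicity alone is not enough.

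\subsection{Background on boundary expansions}
The model for all these formulas is the Helgason transform on the hyperbolic disc \cite{Hel}. Before \cite{AS}, analogues were known for invariant operators on regular trees, see \cite{FTS}, and for their finite perturbations \cite{CT}. In that setting the continuous spectrum is absolutely continuous. On general trees, singular continuous spectrum occurs even for $V=0$ \cite{Br}.

For the singular spectrum, the closest work concerns finitely many half-lines glued together. Its multiplicity was studied by Simonov and Woracek \cite{SW}, Levi \cite{Le}, and Levi and Malinovitch \cite{LM}. As they do, we rely on Poltoratski's theorem \cite{Po}. For eigenvalues on trees, the support of the eigenspace and its neighboring vertices were analyzed by Salez \cite{Sa}. Lemma~\ref{lem:structure} is a version of this picture at almost every singular energy.

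Splitting the absolutely continuous subspace according to ends, by means of trace class commutators, is an idea of Davies and Simon \cite{DS}. The distinction between isometric and unitary boundary models is familiar for representations of free groups \cite{HKS}. Mass transport has been combined with hyperbolic geometry in percolation theory, see \cite{Hu}. The new step here is Proposition~\ref{prp:transport}, which produces trace class commutators even when the boundary is connected. Becker and Oltman \cite{BO} recently proved that the Anderson model on a hyperbolic lattice has absolutely continuous spectrum, and Theorem~\ref{thm:hyp} applies to their model.

\medskip

{\bf Open questions.} We have no bound on $N(E,\xi)$ for random potentials on hyperbolic graphs. We describe the range of the transform in the singular spectrum only for trees. We do not treat negatively curved manifolds, which are also mentioned in \cite{AS}.

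\section{The Green function near the real axis}

Enumerate the vertices of $X$, starting with an origin $o$, and put $|v|=d(o,v)$. Scalar products are linear in the second variable. By essential self-adjointness, $D(H)=\{\psi\in\ell^2:(\mathcal A+V)\psi\in\ell^2\}$. We write $\gamma=E+i\eta$ with $\eta>0$, and $R=(H-\gamma)^{-1}$. We often omit $\gamma$, and unspecified limits are taken as $\eta\downarrow0$.

The measures $\mu_{v,w}=\langle\delta_v,\one_{(\cdot)}(H)\delta_w\rangle$ are real, and $G(v,w)=G(w,v)$. Fix $\kappa_v>0$ with $\sum_v\kappa_v=1$ and set
\[
\rho=\sum_v\kappa_v\mu_{v,v},\qquad Q_E(v,w)=\frac{\dd\mu_{v,w}}{\dd\rho}(E).
\]
For $\rho$-a.e.\ $E$, the kernel $Q_E$ is positive semidefinite and $\sum_v\kappa_vQ_E(v,v)=1$. We denote by $\rho_\ac,\rho_s,\rho_c$ the absolutely continuous, singular and continuous parts of $\rho$, and by $\Pi_\ac,\Pi_c$ the corresponding spectral projections.

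For a finite real measure $\sigma$, let $g_\sigma(\gamma)=\int(t-\gamma)^{-1}\dd\sigma(t)$, and let $\dd\sigma/\dd\rho$ be the density of its $\rho$-absolutely continuous part. Put $g=g_\rho$. We use the following known facts; see \cite{JL,Po} and \cite[Chapters 1 and 6]{Ya}.
\begin{enumerate}[\rm (B1)]
\item $\Im g_\sigma/\Im g\to\dd\sigma/\dd\rho$ for $\rho$-a.e.\ $E$. Moreover, $\Im g\to\pi\rho'(E)\in(0,\infty)$ for $\rho_\ac$-a.e.\ $E$, and $\Im g\to\infty$ for $\rho_s$-a.e.\ $E$.
\item (Poltoratski) $g_\sigma/g\to\dd\sigma/\dd\rho$ for $\rho_s$-a.e.\ $E$.
\item If $\sigma\ge0$ is nonzero, $g_\sigma$ has a finite nonzero limit for Lebesgue-a.e.\ $E$.
\item If $K$ is Hilbert--Schmidt and $f\in\ell^2$, then $KRf$ converges in norm for Lebesgue-a.e.\ $E$.
\end{enumerate}
Fact (B2) is usually stated for $\sigma\ll\rho$. The general case follows by comparing both $\sigma$ and $\rho$ with $\rho+|\sigma|$.

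The first lemma reduces a Plancherel theorem to a statement at fixed energy.

\begin{lem}\label{lem:planch}
Let $I\subset\R$ be Borel. Let $\nu_E$ be a countable sum of finite measures on a Polish space $Y$, each measurable in $E$, and let $P_{E,y}:X\to\C$ be measurable in $(E,y)$. Assume that for $\rho$-a.e.\ $E\in I$,
\begin{equation}\label{eq:fibre}
Q_E(v,w)=\int P_{E,y}(v)\overline{P_{E,y}(w)}\,\dd\nu_E(y)\qquad\text{for all }v,w.
\end{equation}
Let $\cR_E\subset L^2(\nu_E)$ be the closed span of the functions $y\mapsto\overline{P_{E,y}(v)}$, $v\in X$. Then $\widehat f(E,y)=\sum_v\overline{P_{E,y}(v)}f(v)$ extends from finitely supported $f$ to a partial isometry with initial space $\Ran\one_I(H)$, which turns $F(H)$ into multiplication by $F(E)$. Its range is the set of $\Phi\in L^2(I\times Y,\dd\nu_E\dd\rho)$ with $\Phi(E,\cdot)\in\cR_E$ for $\rho$-a.e.\ $E$.
\end{lem}
\begin{proof}
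For bounded Borel $F_1,F_2$ vanishing outside $I$, both $\langle F_1(H)\delta_v,F_2(H)\delta_w\rangle$ and $\langle F_1\widehat\delta_v,F_2\widehat\delta_w\rangle$ equal $\int\overline{F_1}F_2\,Q_E(v,w)\,\dd\rho$. So $F(H)\delta_v\mapsto F\widehat\delta_v$ extends to an isometry of $\Ran\one_I(H)$ into the stated closed subspace. If $\Phi$ in that subspace is orthogonal to every $F\widehat\delta_v$, then $\Phi(E,\cdot)\perp\cR_E$ almost everywhere, so $\Phi=0$.
\end{proof}

A \emph{compactification} $\oX=X\cup\partial X$ is a compact metrizable space containing the discrete set $X$ as a dense open subset. We study the measures
\begin{equation}\label{eq:M}
M^{v,w}_\gamma=\frac{\eta}{\Im g}\sum_{u\in X}G(v,u)\overline{G(w,u)}\,\delta_u
\end{equation}
on $\oX$. By the resolvent identity and (B1), for $\rho$-a.e.\ $E$,
\begin{equation}\label{eq:mass}
M_\gamma^{v,w}(\oX)=\frac{\Im G(v,w)}{\Im g}\longrightarrow Q_E(v,w).
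\end{equation}

Let $\|k\|_\kappa^2=\sum_v\kappa_v|k(v)|^2$. The ball $\IB=\{k:\|k\|_\kappa\le1\}$ is compact and metrizable for pointwise convergence. Put $k_{\gamma,u}=G(\cdot,u)/\|G(\cdot,u)\|_\kappa$. By a \emph{Martin kernel at $(E,\xi)$}, where $\xi\in\partial X$, we mean a pointwise limit $k$ of functions $k_{E+i\eta_n,u_n}$ with $\eta_n\to0$ and $u_n\to\xi$, such that $\|k\|_\kappa=1$. It satisfies $Hk=Ek$. Finally, consider the probability measures
\[
m_\gamma=\frac{\eta}{\Im g}\sum_u\|G(\cdot,u)\|_\kappa^2\,\delta_{(u,k_{\gamma,u})}\qquad\text{on }\oX\times\IB .
\]

\begin{prp}\label{prp:martin}
There is a Borel family of probability measures $m_E$ on $\oX\times\IB$ such that the following holds for $\rho$-a.e.\ $E$.
\begin{enumerate}[\rm (i)]
\item Along some sequence $\eta_n\downarrow0$ we have $m_\gamma\to m_E$ weakly. Along this sequence, $M_\gamma^{v,w}$ converges weakly to the measure
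\[
M_E^{v,w}(A)=\int_{A\times\IB}k(v)\overline{k(w)}\,\dd m_E(\xi,k),
\]
whose total mass is $Q_E(v,w)$.
\item If $E$ is not an eigenvalue, then for $m_E$-a.e.\ $(\xi,k)$, we have $\xi\in\partial X$ and $k$ is a Martin kernel at $(E,\xi)$.
\end{enumerate}
\end{prp}
\begin{proof}
The probability measures on $\oX\times\IB$ form a compact metric space. The cluster set of $(m_{E+i/n})_n$ is closed and nonempty. It meets a closed set $L$ if and only if $\liminf_n\dist(m_{E+i/n},L)=0$, which is a Borel condition on $E$. By the Kuratowski--Ryll-Nardzewski selection theorem, we may choose a cluster point $m_E$ in a Borel way. Since $M_\gamma^{v,w}$ is the projection to $\oX$ of $k(v)\overline{k(w)}\,m_\gamma$, we get (i) from \eqref{eq:mass}.

Let $I_\delta=(E-\delta,E+\delta)$. Splitting $\delta_u$ by the projection $\one_{I_\delta}(H)$ gives
\[
|G(v,u)|^2\le2\eta^{-1}\Im G(v,v)\,\mu_{u,u}(I_\delta)+2\delta^{-2}.
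\]
Hence $m_\gamma(\{u\}\times\IB)\le2\mu_{u,u}(I_\delta)+2\eta/(\delta^2\Im g)$. Letting $\eta\to0$ and then $\delta\to0$, we obtain $m_E(X\times\IB)=0$ if $E$ is not an eigenvalue. Every point in the support of $m_E$ is a limit of atoms of the measures $m_{E+i\eta_n}$. Lastly, $\int\|k\|_\kappa^2\,\dd m_E=\sum_v\kappa_vQ_E(v,v)=1$, so $\|k\|_\kappa=1$ almost everywhere.
\end{proof}

\section{The Green function on the tree}

In this section and the next, $X=\cT$ is a tree and $\oT=\cT\cup\partial\cT$ is its end compactification. The path from $v$ to $\xi\in\oT$ is denoted by $[v,\xi]$. For $x\sim z$, let $\cT_{z,x}$ be the component of $x$ after the edge $zx$ is deleted. Its closure $\oT_{z,x}$ is open and closed in $\oT$.

Deleting an edge is a bounded perturbation, so the restriction $H_{z,x}$ of $H$ to $\cT_{z,x}$ is essentially self-adjoint. Let $\sigma_{z,x}$ be its spectral measure at $\delta_x$, and put $\Gamma_z(x)=g_{\sigma_{z,x}}(\gamma)$. The following identities are standard; compare \cite[Section 2]{AS}.

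\begin{lem}\label{lem:green}
Let $x\sim z$ and $v\notin\cT_{z,x}$. Then
\begin{gather}
G(v,x)=-\Gamma_z(x)G(v,z),\qquad G(x,x)=\Gamma_z(x)\big(1-G(x,z)\big),\label{eq:g1}\\
\frac1{G(z,z)}=V(z)-\gamma-\sum_{y\sim z}\Gamma_z(y),\label{eq:g2}\\
M_\gamma^{v,v}(\cT_{z,x})=|G(v,z)|^2\,\frac{\Im\Gamma_z(x)}{\Im g}.\label{eq:g3}
\end{gather}
For all $v,w\in\cT$ and $u\in[v,w]$, we have $G(v,w)\ne0$ and
\begin{equation}\label{eq:g4}
G(v,w)G(u,u)=G(v,u)G(u,w).
\end{equation}
\end{lem}
\begin{proof}
The restriction $\varphi$ of $G(v,\cdot)$ to $\cT_{z,x}$ is in $\ell^2$ and solves $(H_{z,x}-\gamma)\varphi=-G(v,z)\delta_x$. Computing $\varphi(x)$ and $\eta\|\varphi\|^2$ gives the first part of \eqref{eq:g1}, and \eqref{eq:g3}. For $G(x,\cdot)$ the right-hand side of the equation is $(1-G(x,z))\delta_x$, which gives the second part. The equation for $G(z,\cdot)$ at $z$ now gives \eqref{eq:g2}. Iterating \eqref{eq:g1} shows that $G$ never vanishes, and that $G(v,w)/G(v,u)$ and $G(u,w)/G(u,u)$ are the same product along $[u,w]$.
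\end{proof}

Put $c_z(x)=(\dd\sigma_{z,x}/\dd\rho)(E)\in[0,\infty)$.

\begin{lem}\label{lem:cyclic}
Let $x\sim z$. For $\rho$-a.e.\ $E$ such that $Q_E(z,z)=0$, we have $Q_E(x,x)\le c_z(x)$.
\end{lem}
\begin{proof}
The cyclic subspace $\mathcal K$ generated by $\delta_z$ contains $a=\sum_{y\sim z}\delta_y=(H-V(z))\delta_z$. Deleting all edges at $z$ gives the operator $H'=H-\langle a,\cdot\rangle\delta_z-\langle\delta_z,\cdot\rangle a$. So $\mathcal K$ reduces $H'$, and $H'=H$ on $\mathcal K^\perp$. Write $\delta_x=f+f'$ with $f\in\mathcal K$ and $f'\perp\mathcal K$. Then $\mu_{x,x}$ is the sum of the spectral measures of $f$ and $f'$. The first is absolutely continuous with respect to $\mu_{z,z}$. The second is also the spectral measure of $f'$ for $H'$, so it is at most $\sigma_{z,x}$.
\end{proof}

We split a Borel set of full $\rho$-measure into \emph{a.c.\ energies}, which carry $\rho_\ac$, and \emph{singular energies}, which carry $\rho_s$. We arrange that the applicable conclusions of (B1)--(B3) for all $\mu_{v,w}$ and $\sigma_{z,x}$, of Proposition~\ref{prp:martin} and of Lemma~\ref{lem:cyclic} hold at each of them. Eigenvalues are atoms of $\rho$, so they are singular energies.

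Fix a singular energy $E$ and write $Q=Q_E$. Dividing \eqref{eq:g4} by $g^2$ gives
\begin{equation}\label{eq:markov}
Q(v,w)Q(u,u)=Q(v,u)Q(u,w),\qquad u\in[v,w].
\end{equation}
Let $S=\{v:Q(v,v)>0\}$. By positivity, $Q(v,\cdot)=0$ for $v\notin S$. A \emph{node} is a vertex outside $S$ with a neighbor in $S$. It is \emph{branching} if it has at least three neighbors in $S$. A \emph{cluster} is a connected component of the forest formed by the edges with at least one endpoint in $S$. Each vertex of a cluster either lies in $S$ or is a node.

\begin{lem}\label{lem:structure}
Let $E$ be a singular energy.
\begin{enumerate}[\rm (a)]
\item If $z$ is a node, then $s_z=\sum_{x\sim z}c_z(x)>0$. With $p_z(x)=c_z(x)/s_z$, we have for $x,x'\sim z$
\begin{equation}\label{eq:node}
G(z,x)\to p_z(x),\qquad Q(x,x')=s_z\,p_z(x')\big(\delta_{xx'}-p_z(x)\big).
\end{equation}
A neighbor $x$ of $z$ lies in $S$ if and only if $p_z(x)>0$, and at least two neighbors do.
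\item Let $\cC$ be a cluster, $v\in S\cap\cC$, and $z\in\cC$ a node. Then $G(v,z)$ has a real nonzero limit $G_E(v,z)$. If $y\sim z$ and $v\notin\cT_{z,y}$, then
\begin{equation}\label{eq:nodemass}
M_\gamma^{v,v}(\cT_{z,y})\to G_E(v,z)^2c_z(y).
\end{equation}
Every edge leaving $\cC$ goes from a node $z$ to a vertex $y$ with $c_z(y)=0$.
\item For $v,w\in S$, we have $Q(v,w)\ne0$ if and only if $v$ and $w$ are in the same cluster. If in addition $[v,w]$ contains no branching node, then $Q(\cdot,v)$ and $Q(\cdot,w)$ are proportional.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:cyclic} gives $s_z>0$. By (B2) we have $\Gamma_z(x)/g\to c_z(x)$, and $|g|\to\infty$. So \eqref{eq:g2} yields $gG(z,z)\to-1/s_z$. By \eqref{eq:g1},
\[
G(z,x)=-\Gamma_z(x)G(z,z),\qquad G(x,x')=\delta_{xx'}\Gamma_z(x)+\Gamma_z(x)\Gamma_z(x')G(z,z),
\]
and \eqref{eq:node} follows. Some neighbor $x$ is in $S$, so $0<p_z(x)<1$ for that neighbor. Hence no $p_z(x')$ equals $1$. This proves (a).

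For any $x\sim x'$, \eqref{eq:g1} gives $G(x,x)G(x',x')=G(x,x')^2-G(x,x')$. Dividing by $g^2$, we get
\begin{equation}\label{eq:minor}
Q(x,x)Q(x',x')=Q(x,x')^2.
\end{equation}
By \eqref{eq:node}, this also holds when $x,x'$ are the two neighbors in $S$ of a non-branching node. As $Q$ is positive semidefinite, \eqref{eq:minor} with $x,x'\in S$ makes the two columns proportional. Now let $v,w\in S\cap\cC$. Consecutive points $x,x'$ of $S$ on $[v,w]$ are adjacent or separated by one node, so $Q(x,x')\ne0$ by \eqref{eq:minor} or \eqref{eq:node}. Then $Q(v,w)\neq0$ by \eqref{eq:markov}. This proves (c) within a cluster.

For (b), the neighbor $x$ of $z$ on $[z,v]$ is in $S$. By \eqref{eq:g4}, $G(v,z)\to p_z(x)Q(v,x)/Q(x,x)\ne0$. Then \eqref{eq:nodemass} follows from \eqref{eq:g3} and (B1). An edge leaving $\cC$ has no endpoint in $S$, so the last claim follows from (a).

Finally, let $v,w\in S$ lie in different clusters. Let $(z,y)$ be the edge by which $[v,w]$ leaves the cluster of $v$, and $(z',y')$ the edge by which $[w,v]$ leaves the cluster of $w$. Then $\cT=\cT_{z,y}\cup\cT_{z',y'}$. By (b), $M^{v,v}_\gamma(\cT_{z,y})$ and $M^{w,w}_\gamma(\cT_{z',y'})$ tend to $0$. The Cauchy--Schwarz inequality and \eqref{eq:mass} give $Q(v,w)=0$.
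\end{proof}

\section{The Poisson kernel on the tree}

For $b\in\cT$ and $\xi\in\oT$, define the Poisson kernel normalized at $b$ by
\[
P^b_{\gamma,\xi}(v)=\frac{G(v,u)}{G(b,u)},\qquad u\in[b,\xi]\cap[v,\xi].
\]
By \eqref{eq:g4} it does not depend on the vertex $u$. In particular, we may take for $u$ the point of $[b,v]$ closest to $\xi$. For $\xi\in\partial\cT$ we have $P^b_{\gamma,\xi}=P_{\gamma,\xi}/P_{\gamma,\xi}(b)$.

At an a.c.\ energy, all $G(v,w)$ have finite nonzero limits, by (B3) and \eqref{eq:g1}. We set
\[
\Omega_E=\partial\cT,\qquad P_{E,\xi}=\lim_{\eta\downarrow0} P^o_{\gamma,\xi},\qquad\nu_E=M_E^{o,o}.
\]
By \eqref{eq:g3}, $\rho'(E)\nu_E$ is the measure $\nu_E^{\rm AS}$ of \eqref{eq:AS}.

At a singular energy, let $o_\cC$ be the first vertex of $S$ in the cluster $\cC$, and let $\partial\cC\subset\partial\cT$ be the set of ends of $\cC$. We set
\[
\Omega_\cC=(S\cap\cC)\cup\partial\cC,\qquad\Omega_E=\bigsqcup_\cC\Omega_\cC,\qquad\nu_E=\sum_\cC M_E^{o_\cC,o_\cC}.
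\]

\begin{lem}\label{lem:exists}
Let $E$ be a singular energy and $\xi\in\Omega_\cC$. Then $P_{E,\xi}=\lim_{\eta\downarrow0}P^{o_\cC}_{\gamma,\xi}$ exists, and
\begin{equation}\label{eq:P}
P_{E,\xi}(v)=\frac{Q(v,u)}{Q(o_\cC,u)}\qquad\text{for any }u\in S\cap[o_\cC,\xi]\cap[v,\xi].
\end{equation}
This function is real, its support is $S\cap\cC$, and $HP_{E,\xi}=EP_{E,\xi}$.
\end{lem}
\begin{proof}
Such a $u$ exists: take $u=\xi$ if $\xi$ is a vertex, and otherwise note that a ray in $\cC$ meets $S$ infinitely often. Formula \eqref{eq:P} and the support follow from (B2) and Lemma~\ref{lem:structure}(c). The same $u$ can be used for $v$ and all its neighbors. Since $(H-\gamma)G(\cdot,u)/g=\delta_u/g\to0$, the equation follows.
\end{proof}

We put $P_{E,\xi}=0$ for $\xi\notin\Omega_E$, and write $P(v)$ for the function $\xi\mapsto P_{E,\xi}(v)$. The clusters and \eqref{eq:P} are determined by the countably many Borel functions $Q_E(v,w)$. Hence $\nu_E$ and $P_{E,\xi}$ are measurable in $E$ and $(E,\xi)$.

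\begin{lem}\label{lem:expansion}
At every a.c.\ or singular energy, $\nu_E$ is carried by $\Omega_E$ and \eqref{eq:fibre} holds. If $E$ is not an eigenvalue, $\nu_E$ is carried by $\partial\cT$. If $E$ is an eigenvalue, $\nu_E$ is carried by $S$ and charges each of its points.
\end{lem}
\begin{proof}
Let $E$ be singular, $\cC$ a cluster and $b=o_\cC$. Each point outside $\cC\cup\partial\cC$ lies in $\oT_{z,y}$ for some edge $(z,y)$ leaving $\cC$. These sets are $M_E^{b,b}$-null by Lemma~\ref{lem:structure}(b). So are the nodes $z\in\cC$, because $G(b,z)$ stays bounded. Hence $M_E^{b,b}$ is carried by $\Omega_\cC$.

By definition,
\[
\dd M_\gamma^{v,w}(\xi)=P^b_{\gamma,\xi}(v)\overline{P^b_{\gamma,\xi}(w)}\,\dd M_\gamma^{b,b}(\xi).
\]
Let $v,w\in S\cap\cC$. The function $\xi\mapsto P^b_{\gamma,\xi}(v)$ takes the values $G(v,u)/G(b,u)$, $u\in[b,v]$, on a fixed finite partition of $\oT$ into open sets. Each value converges, by (B2) and Lemma~\ref{lem:structure}(c) if $u\in S$, and by Lemma~\ref{lem:structure}(b) if $u$ is a node. So this function converges uniformly, and Proposition~\ref{prp:martin}(i) gives \eqref{eq:fibre} for $v,w$. For all other pairs, both sides of \eqref{eq:fibre} vanish. At an a.c.\ energy, the same argument applies with $b=o$.

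The second assertion is Proposition~\ref{prp:martin}(ii). At an eigenvalue we have $\eta G(b,u)\to i\Pi_E(b,u)$ and $\eta\Im g\to\rho(\{E\})$, while $Q=\Pi_E/\rho(\{E\})$. Thus $M_E^{b,b}(\{u\})=\Pi_E(b,u)^2/\rho(\{E\})$. These numbers are positive on $S\cap\cC$ and add up to the total mass $Q(b,b)$.
\end{proof}

We next study uniqueness and the range. Let $E$ be singular and let $z\in\cC$ be a branching node. Let $x_1,\dots,x_d$ be its neighbors in $S$, with $x_1\in[z,o_\cC]$, and write $p_l=p_z(x_l)$. The sets $A_l=\Omega_\cC\cap\oT_{z,x_l}$ partition $\Omega_\cC$. Define
\[
h_z=\sum_{l=1}^d\frac{P(x_l)}{1-p_l}\,\one_{A_l}.
\]
Let $\cB_E$ be the $\sigma$-algebra on $\Omega_E$ generated by all the sets $\Omega_\cC$ and all the sets $A_l$, $l\ge2$. Any two of these generators are nested or disjoint. So $\nu_E$ is determined on $\cB_E$ by the following formulas, which come from \eqref{eq:mass} and \eqref{eq:nodemass}:
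\begin{equation}\label{eq:nu}
\nu_E(\Omega_\cC)=Q(o_\cC,o_\cC),\qquad\nu_E(A_l)=G_E(o_\cC,z)^2\,c_z(x_l)\quad(l\ge2).
\end{equation}

\begin{lem}\label{lem:range}
At an a.c.\ energy, $\cR_E=L^2(\partial\cT,\nu_E)$, and $\nu_E$ is the only positive measure on $\partial\cT$ satisfying \eqref{eq:fibre}. At a singular energy, the following hold.
\begin{enumerate}[\rm (a)]
\item Each $P(v)$ is $\cB_E$-measurable. Two points of $\Omega_\cC$ have the same kernel if and only if no branching node separates them.
\item A positive measure on $\Omega_E$ satisfies \eqref{eq:fibre} if and only if it agrees with $\nu_E$ on $\cB_E$.
\item $\cR_E=\{\Phi\in L^2(\Omega_E,\cB_E,\nu_E):\Phi\perp h_z\text{ for every branching node }z\}$.
\end{enumerate}
\end{lem}
\begin{proof}
At an a.c.\ energy, $P(o)=1$. For $x\sim z$ with $o\notin\cT_{z,x}$, \eqref{eq:g1} at $\gamma=E+i0$ gives
\[
P(x)+\Gamma_z(x)P(z)=-G(o,z)^{-1}\one_{\oT_{z,x}}\qquad\text{on }\partial\cT.
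\]
So the $P(v)$ span the locally constant functions. Since \eqref{eq:fibre} with $w=o$ prescribes their integrals, both claims follow.

Let now $E$ be singular. At a branching node, \eqref{eq:P}, \eqref{eq:markov} and \eqref{eq:node} show that $P(x_i)=P(x_l)(\delta_{il}-p_i)/(1-p_l)$ on $A_l$. In other words,
\begin{equation}\label{eq:h}
P(x_i)=(\one_{A_i}-p_i)\,h_z .
\end{equation}
The function $h_z$ does not vanish on $\Omega_\cC$. It is constant on $A_l$ for $l\ge2$, as one sees by taking $u=x_l$ in \eqref{eq:P}. The vectors $a_l=(\delta_{il}-p_i)_i\in\R^d$ satisfy only one linear relation, $\sum_lp_la_l=0$. Since $d\ge3$, no two of them are proportional. Moreover the matrices $a_l\otimes a_l$ are linearly independent: in the basis $a_1,\dots,a_{d-1}$, the first $d-1$ are the diagonal matrix units and the last has nonzero off-diagonal entries.

(a) Let $v\in S\cap\cC$. The value $P_{E,\xi}(v)$, $\xi\in\Omega_\cC$, depends only on the point $u$ of $[o_\cC,v]$ closest to $\xi$. If $u$ is a node, it has a third neighbor in $S$ towards $\xi$, so it is branching. Two points $u\in S$ with no branching node between them give the same value, by \eqref{eq:P} and Lemma~\ref{lem:structure}(c). So $P(v)$ is constant on each piece of the finite partition of $\Omega_\cC$ cut out by the branching nodes of $[o_\cC,v]$. This proves measurability and one implication. The other follows from \eqref{eq:h}, since the $a_l$ are not proportional.

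(b) Sufficiency follows from (a). Suppose $\nu'$ satisfies \eqref{eq:fibre}. As $P(o_\cC)=\one_{\Omega_\cC}$, we have $\nu'(\Omega_\cC)=Q(o_\cC,o_\cC)$. By \eqref{eq:h}, the matrix $(Q(x_i,x_j))$ equals $\sum_l(\int_{A_l}h_z^2\,\dd\nu')\,a_l\otimes a_l$. By \eqref{eq:node} it also equals $\sum_ls_zp_l\,a_l\otimes a_l$. Hence
\begin{equation}\label{eq:hnorm}
\int_{A_l}h_z^2\,\dd\nu'=s_zp_l,\qquad1\le l\le d.
\end{equation}
This determines $\nu'(A_l)$ for $l\ge2$, and so determines $\nu'$ on $\cB_E$.

(c) We first show that $h_z\perp P(v)$ for all $v$. By \eqref{eq:h} and \eqref{eq:hnorm}, $\int h_zP(x_i)\,\dd\nu_E=s_zp_i-p_is_z=0$. For $v\in\cT_{z,x_i}$, put
\[
r=P(v)-\frac{Q(v,x_i)}{Q(x_i,x_i)}P(x_i).
\]
Then $r\perp P(x_i)$ by \eqref{eq:fibre}, and $r$ vanishes outside $A_i$ on $\Omega_\cC$ by \eqref{eq:markov}. On $A_i$, the function $h_z$ is a multiple of $P(x_i)$. So $h_z\perp r$, and $h_z\perp P(v)$. For the remaining vertices $v$, $P(v)=0$ on $\Omega_\cC$.

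On the other hand, $P(x_l)+p_lh_z$ is a nonzero multiple of $\one_{A_l}$ for $l\ge2$. So the span of the $P(v)$ and the $h_z$ contains the indicator of every generator of $\cB_E$, and is dense in $L^2(\Omega_E,\cB_E,\nu_E)$. This proves (c).
\end{proof}

We say that an eigenvalue $E$ has a \emph{boundary expansion} if $Q_E(v,w)=\int_{\partial\cT}\varphi_\xi(v)\overline{\varphi_\xi(w)}\,\dd\nu'(\xi)$ for some positive measure $\nu'$, where each $\varphi_\xi$ is a pointwise limit of scalar multiples of $P_{E+i\eta_n,\xi}$, with $\eta_n\to0$. The scalars and the sequence may depend on $\xi$.

\begin{lem}\label{lem:eigen}
An eigenvalue $E$ has a boundary expansion if and only if, whenever $\Pi_E\delta_u\ne0$, there are infinitely many $u'$ such that $\Pi_E\delta_{u'}$ is a nonzero multiple of $\Pi_E\delta_u$. In that case one may take $\varphi_\xi=P_{E,\xi}$.
\end{lem}
\begin{proof}
In a boundary expansion, almost every $\varphi=\varphi_\xi$ vanishes outside $S$. It also solves $H\varphi=E\varphi$. Suppose $\varphi(v)\ne0$, with $v\in S\cap\cC$, so that $\varphi/\varphi(v)=\lim_nP^v_{E+i\eta_n,\xi}$. If $\xi\notin\partial\cC$, the ray $[v,\xi]$ leaves $\cC$ at a node $z$. For the neighbors $x\in S$ of $z$, we get
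\[
\frac{\varphi(x)}{\varphi(v)}=\lim\frac{G(x,z)}{G(v,z)}=\frac{p_z(x)}{G_E(v,z)}.
\]
These numbers have a nonzero sum, which contradicts the equation at $z$. So $\xi\in\partial\cC$, and $\varphi$ is a multiple of $P_{E,\xi}$. Absorbing the factor into $\nu'$, we see that a boundary expansion exists if and only if some measure on $\Omega_E\cap\partial\cT$ satisfies \eqref{eq:fibre}.

For $u\in S$, let $D_u=\{\xi\in\Omega_E:P_{E,\xi}=P_{E,u}\}\in\cB_E$. By Lemmas~\ref{lem:expansion} and~\ref{lem:range}(b), any measure on $\Omega_E$ satisfying \eqref{eq:fibre} charges every $D_u$. So it is necessary that each $D_u$ contain an end. This is also sufficient, since we can then move the mass of $D_u$ to that end. By Lemma~\ref{lem:range}(a) and K\"onig's lemma, $D_u$ contains an end if and only if it contains infinitely many vertices. By \eqref{eq:P}, its vertices are the $u'$ in the statement.
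\end{proof}

We can now state the first main result.

\begin{thm}[Fourier transform and Plancherel formula on trees]\label{thm:tree}
Let $H=\mathcal A+V$ be essentially self-adjoint on an infinite, locally finite tree $\cT$.
\begin{enumerate}[\rm (i)]
\item Formula \eqref{eq:main} holds for every bounded Borel $F:\R\to\C$. For $f$ on $\cT$ and $K$ on $\cT\times\cT$ of finite support,
\begin{align*}
[F(H)f](v)&=\int_\R\int_{\Omega_E}F(E)\,\widehat f(E,\xi)\,P_{E,\xi}(v)\,\dd\nu_E(\xi)\,\dd\rho(E),\\
\tr[F(H)K]&=\int_\R\int_{\Omega_E}F(E)\,\langle P_{E,\xi},KP_{E,\xi}\rangle\,\dd\nu_E(\xi)\,\dd\rho(E).
\end{align*}
\item For $\rho_c$-a.e.\ $E$, the measure $\nu_E$ is carried by $\partial\cT$. At an eigenvalue, it can be replaced by a measure on $\partial\cT$ if and only if the condition of Lemma~\ref{lem:eigen} holds.
\item For $\rho$-a.e.\ $E$, the image of $\nu_E$ under $\xi\mapsto P_{E,\xi}$ is uniquely determined by \eqref{eq:main}.
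\item The map $f\mapsto\widehat f$ extends to an isometry from $\ell^2(\cT)$ into $L^2(\dd\nu_E\dd\rho)$, which turns $H$ into multiplication by $E$. Its range consists of the $\Phi$ such that, for $\rho_s$-a.e.\ $E$, $\Phi(E,\cdot)$ belongs to $L^2(\Omega_E,\cB_E,\nu_E)$ and is orthogonal to every $h_z$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $F(H)(v,w)=\int F(E)Q_E(v,w)\,\dd\rho$, so \eqref{eq:main} is equivalent to \eqref{eq:fibre} for $\rho$-a.e.\ $E$. Thus (i) follows from Lemma~\ref{lem:expansion} by taking finite sums, and (ii) from Lemmas~\ref{lem:expansion} and~\ref{lem:eigen}. Items (iii) and (iv) follow from Lemmas~\ref{lem:range} and~\ref{lem:planch}.
\end{proof}

\begin{rem}
Both cases in (ii) occur. Let $\cT$ be biregular with degrees $2\le d_1<d_2$, and let $V=0$. For $u$ of degree $d_1$, let $\varphi_u$ equal $(1-d_2)^{-n}$ at distance $2n$ from $u$, and $0$ at odd distances. Then $\varphi_u\in\ell^2$ and $\mathcal A\varphi_u=0$. Suppose $\Pi_0\delta_{u'}=t\Pi_0\delta_u$ with $u'\ne u$ and $t\neq0$. Testing against $\varphi_u$ shows that $u'$ has degree $d_1$ and $|t|<1$. Testing against $\varphi_{u'}$ gives $|t|>1$. So the eigenvalue $0$ has no boundary expansion.

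Now let $\cT$ have bounded degree, and let the $V(x)$ be independent with atomless laws. By Lemma~\ref{lem:structure}(a), a node $z$ at an eigenvalue gives two measures $\sigma_{z,x},\sigma_{z,x'}$ with a common atom. Condition on all variables but $V(x)$. This fixes $\sigma_{z,x'}$ and the function $1/\Gamma_z(x)-V(x)$. So each atom of $\sigma_{z,x'}$ is an atom of $\sigma_{z,x}$ for at most one value of $V(x)$. Almost surely, therefore, no eigenvalue has a node. Then $S=\cT$ and all columns of $\Pi_E$ are proportional. Hence the entire spectrum is expanded over $\partial\cT$.
\end{rem}

\section{The Poisson kernel on hyperbolic graphs}

We return to a general graph $X$ with a compactification $\oX$, and to energies which are not eigenvalues. Disintegrate the measures of Proposition~\ref{prp:martin}, measurably in $(E,\xi)$, as
\[
\dd m_E(\xi,k)=\dd m_{E,\xi}(k)\,\dd\lambda_E(\xi),\qquad\lambda_E=\sum_v\kappa_vM_E^{v,v}.
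\]
Apply the Gram--Schmidt process in $L^2(m_{E,\xi})$ to the functions $k\mapsto k(v)$, in the order of the vertices. This gives an orthonormal basis $(e_j)_{j\le N(E,\xi)}$ of their closed span. The \emph{Poisson kernels} at $(E,\xi)$ are
\[
P_{E,\xi,j}(v)=\int k(v)\,\overline{e_j(k)}\,\dd m_{E,\xi}(k).
\]
They are superpositions of Martin kernels at $(E,\xi)$, so $HP_{E,\xi,j}=EP_{E,\xi,j}$. The vectors $(P_{E,\xi,j}(v))_j$, $v\in X$, are total in $\ell^2(\{j\le N(E,\xi)\})$. By Parseval's identity,
\begin{equation}\label{eq:vector}
\dd M_E^{v,w}(\xi)=\sum_jP_{E,\xi,j}(v)\overline{P_{E,\xi,j}(w)}\,\dd\lambda_E(\xi).
\end{equation}
Gram--Schmidt coefficients depend only on the Gram matrix, so the kernels are determined almost everywhere by the measures $M_E^{v,w}$. In this section, $\nu_E$ denotes the product of $\lambda_E$ and counting measure, restricted to $\{(\xi,j):j\le N(E,\xi)\}$.

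We identify $\phi\in C(\oX)$ with a multiplication operator on $\ell^2(X)$, and consider the following property.
\begin{enumerate}
\item[(T)] Every $\phi\in C(\oX)$ is a norm limit of bounded operators $J$ which preserve $D(H)$ and for which $[H,J]$ is of trace class.
\end{enumerate}
The operators $J$ need not be multiplication operators. This freedom is what makes connected boundaries accessible.

\begin{lem}\label{lem:onto}
Assume {\rm (T)}. Then for $\rho_\ac$-a.e.\ $E$, we have $M_\gamma^{v,w}\to M_E^{v,w}$ weakly as $\eta\downarrow0$, and $\cR_E=L^2(\nu_E)$.
\end{lem}
\begin{proof}
Put $\Psi=(\eta/\Im g)^{1/2}R$, so that $\int\phi\,\dd M_\gamma^{v,w}=\langle\Psi\delta_w,\phi\Psi\delta_v\rangle$ and $\|\Psi\delta_v\|^2\le1/\kappa_v$. We claim that for $\rho_\ac$-a.e.\ $E$, given $\phi\in C(\oX)$, $v\in X$ and $\tau>0$, there is a finitely supported $f$ such that
\begin{equation}\label{eq:approx}
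\limsup_{\eta\downarrow0}\|\phi\Psi\delta_v-\Psi f\|\le\tau .
\end{equation}
As $C(\oX)$ is separable, it suffices to prove this with $\phi$ replaced by one operator $J$ as in (T).

Write $[H,J]=K_1K_2$ with $K_1,K_2$ Hilbert--Schmidt. Define a Hilbert--Schmidt operator $K:\C\oplus\ell^2\to\ell^2$ by $K(t,\psi)=tJ\delta_v+K_1\psi$. The identity $JR=RJ+R[H,J]R$ gives
\[
J\Psi\delta_v=\Psi Ka_\eta,\qquad a_\eta=(1,K_2R\delta_v).
\]
By (B4), $a_\eta$ converges to some $a$ for almost every $E$. For a Hilbert--Schmidt operator $L$, apply (B1) to the measure $\|\one_{(\cdot)}(H)L\|_{HS}^2$. It shows that $\|\Psi L\|_{HS}^2$ converges $\rho$-a.e.\ to a function $q_L(E)$ with $\int q_L\,\dd\rho=\|L\|_{HS}^2$. Take $L_n=\one_{\{|x|>n\}}K$. By Fatou's lemma, $\liminf_nq_{L_n}(E)=0$ almost everywhere. For $f=\one_{\{|x|\le n\}}Ka$, we have
\[
\|J\Psi\delta_v-\Psi f\|\le\|\Psi K\|\,\|a_\eta-a\|+\|\Psi L_n\|\,\|a\|.
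\]
The upper limit is at most $q_{L_n}(E)^{1/2}\|a\|$, which proves the claim.

By \eqref{eq:mass}, $\langle\Psi\delta_w,\Psi f\rangle$ converges for finitely supported $f$. So \eqref{eq:approx} shows that $\int\phi\,\dd M_\gamma^{v,w}$ is Cauchy as $\eta\downarrow0$. This is the first assertion. Next,
\[
\|\phi\Psi\delta_v-\Psi f\|^2=\int\Big|\phi(\xi)k(v)-\sum_xf(x)k(x)\Big|^2\dd m_\gamma(\xi,k).
\]
Letting $m_\gamma\to m_E$, we get $\|\phi P(v)-\sum_xf(x)P(x)\|_{L^2(\nu_E)}\le\tau$. So if $\Phi\in L^2(\nu_E)$ is orthogonal to every $P(x)$, it is orthogonal to every $\phi P(v)$. Then $\sum_j\overline{\Phi(\xi,j)}P_{E,\xi,j}(v)=0$ for all $v$ and $\lambda_E$-a.e.\ $\xi$, and $\Phi=0$ by totality. Complex conjugation gives $\cR_E=L^2(\nu_E)$.
\end{proof}

Fix $\epsilon>0$ and give each edge $xy$ the length $e^{-\epsilon\min(|x|,|y|)}$. The completion of $X$ for the resulting metric is a \emph{Floyd compactification}. If $X$ is hyperbolic and $\epsilon$ is small enough, it is the Gromov compactification \cite[Chapter 4]{BHK}. We need an observation of Karlsson \cite{Kar}, where geodesics and balls refer to the graph distance.
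\begin{enumerate}
\item[(K)] If two subsets of $X$ are at positive Floyd distance, there is an $r$ such that every geodesic joining them meets the ball $B(o,r)$.
\end{enumerate}
Indeed, let $z$ be a point of a geodesic closest to $o$. Its points at distance $n$ from $z$ are at distance at least $\max(|z|,n-|z|)$ from $o$. So its Floyd length is at most $2\sum_{n\ge0}e^{-\epsilon\max(|z|,n-|z|)}$, which tends to $0$ as $|z|\to\infty$.

A random rooted network $(X,V,o)$ is \emph{unimodular} \cite{AL} if it obeys the mass transport principle
\[
\IE\sum_x\Theta(X,V,o,x)=\IE\sum_x\Theta(X,V,x,o)
\]
for all Borel $\Theta\ge0$ invariant under isomorphisms. For example, suppose a group acts on a fixed graph with finite stabilizers and finitely many orbits, and preserves the law of $V$. Choosing $o$ among orbit representatives, with weights inversely proportional to the orders of the stabilizers, gives a unimodular network.

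\begin{prp}\label{prp:transport}
Let $(X,V,o)$ be unimodular with degrees at most $\Delta$, and fix $\epsilon>0$. Then {\rm (T)} holds almost surely for the Floyd compactification.
\end{prp}
\begin{proof}
\emph{Step 1: mass transport.} The kernel
\[
\pi_n(x,u)=\frac1n\int_0^n|\langle\delta_u,e^{-itH}\delta_x\rangle|^2\,\dd t
\]
satisfies $\sum_u\pi_n(x,u)=1$ and does not depend on the root. Let $\chi_r(z;x,u)$ be $1$ if every geodesic from $x$ to $u$ meets $B(z,r)$, and $0$ otherwise. Set
\[
\Sigma_{n,r}=\sum_{x,u}e^{-\epsilon|x|}\,\pi_n(x,u)\,\chi_r(o;x,u).
\]
Exchanging the roles of $o$ and $x$ gives
\[
\IE\,\Sigma_{n,r}=\IE\sum_u\pi_n(o,u)\sum_ze^{-\epsilon|z|}\chi_r(z;o,u)\le\sum_{m\ge0}(\Delta+1)^re^{-\epsilon(m-r)}=:C_r,
\]
because $z$ must lie within distance $r$ of a fixed geodesic from $o$ to $u$. Apply Fatou's lemma to $\sum_r2^{-r}\Sigma_{n,r}/C_r$. Almost surely, there is a sequence of integers $n\to\infty$ along which $\Sigma_{n,r}$ is bounded for each $r$. We fix such a network and such a sequence.

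\emph{Step 2: three approximations of $\phi$.} Lipschitz functions are dense in $C(\oX)$, so we may assume that $\phi$ is real and Lipschitz for the Floyd metric. Let $\tau>0$, and let $L_l=\tau(l/3+\Z)$ for $l=1,2,3$. Partition $X=X_1\sqcup X_2\sqcup X_3$ according to which $L_l$ is nearest to $\phi(x)$, and put
\[
A_l=\{x:\dist(\phi(x),L_l)\le\tau/10\}.
\]
If $i\ne l$, then $\dist(\phi,L_l)\ge\tau/6$ on $X_i$. So $A_l$ and $X_i$ are at positive Floyd distance.

Choose a nondecreasing Lipschitz function $\theta_l:\R\to\R$ which fixes the points of $L_l$ and is locally constant outside the $\tau/20$-neighborhood of $L_l$. Then $\phi_l=\theta_l\circ\phi$ satisfies $\|\phi_l-\phi\|\le\tau$. Put $W(x)=e^{-\epsilon|x|/2}$. The entries of $[H,\phi_l]$ are $\phi_l(y)-\phi_l(x)$ for $x\sim y$, and they are $O(W(x)W(y))$. Apart from finitely many edges, they vanish unless $x,y\in A_l$. As the degree is bounded,
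\begin{equation}\label{eq:comm}
[H,\phi_l]=\one_{A_l}W\,B_l\,W\one_{A_l}+\text{(finite rank)},
\end{equation}
with $B_l$ bounded.

\emph{Step 3: gluing the approximations.} Along a further subsequence, the averages
\[
\frac1n\int_0^ne^{itH}\one_{X_i}e^{-itH}\,\dd t
\]
converge weakly to operators $Z_i\ge0$. These commute with $e^{itH}$, hence with $H$, and $Z_1+Z_2+Z_3=1$. Let $i\neq l$, and let $r$ be given by (K) for $A_l$ and $X_i$. Since $Z_i^2\le Z_i$, Fatou's lemma gives
\[
\|Z_i\one_{A_l}W\|_{HS}^2\le\sum_{x\in A_l}e^{-\epsilon|x|}\lim_n\sum_{u\in X_i}\pi_n(x,u)\le\liminf_n\Sigma_{n,r}<\infty .
\]
With \eqref{eq:comm}, it follows that $Z_i[H,\phi_l]Z_j$ is of trace class whenever $l\notin\{i,j\}$. For each pair $(i,j)$ choose such an index $l(i,j)$, and set
\[
J=\sum_{i,j=1}^3Z_i\,\phi_{l(i,j)}\,Z_j .
\]
Then $J$ preserves $D(H)$, and $[H,J]=\sum_{i,j}Z_i[H,\phi_{l(i,j)}]Z_j$ is of trace class. Since $\phi=\sum_{i,j}Z_i\phi Z_j$, we have $\|J-\phi\|\le9\tau$.
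\end{proof}

This leads to the second main result.

\begin{thm}[Fourier transform and Plancherel formula on graphs]\label{thm:hyp}
Formula \eqref{eq:main2} holds for every compactification of $X$ and every bounded Borel $F$. Assume moreover one of the following.
\begin{enumerate}[\rm (a)]
\item $\oX$ is the end compactification.
\item $(X,V,o)$ is unimodular with uniformly bounded degree, and either $\oX$ is a Floyd compactification, or $X$ is almost surely hyperbolic and $\oX$ is its Gromov compactification.
\end{enumerate}
Then the following hold, almost surely in case {\rm (b)}.
\begin{enumerate}[\rm (i)]
\item For $\rho_\ac$-a.e.\ $E$ and all $v,w$, in the sense of weak convergence on $\oX$,
\[
\lim_{\eta\downarrow0}\frac\eta\pi\sum_uG(v,u;\gamma)\overline{G(w,u;\gamma)}\,\delta_u=\rho'(E)\sum_jP_{E,\xi,j}(v)\overline{P_{E,\xi,j}(w)}\,\dd\lambda_E(\xi).
\]
In particular, $\lambda_E$ and the kernels do not depend on the choice of $m_E$.
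\item The transform $\widehat f(E,\xi,j)=\sum_v\overline{P_{E,\xi,j}(v)}f(v)$ induces a unitary map from $\Ran\Pi_\ac$ onto $L^2(\dd\nu_E\,\dd\rho_\ac)$, which turns $H$ into multiplication by $E$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:vector} and Proposition~\ref{prp:martin}, \eqref{eq:fibre} holds for $\rho_c$-a.e.\ $E$. This gives \eqref{eq:main2}. In case (a), the locally constant functions $\phi$ are dense in $C(\oX)$, and $[H,\phi]$ has finitely many nonzero entries. So (T) holds. In case (b), (T) holds by Proposition~\ref{prp:transport}; for the Gromov compactification we apply it to all $\epsilon=1/m$. Now (i) and (ii) follow from Lemma~\ref{lem:onto}, (B1) and Lemma~\ref{lem:planch}.
\end{proof}

\begin{rem}\label{rem:ladder}
One kernel per boundary point is not enough in general. The ladder $\Z\times\Z/2\Z$ is a hyperbolic Cayley graph with two boundary points. Its adjacency matrix is equivalent to $(\mathcal A_\Z+1)\oplus(\mathcal A_\Z-1)$, which has multiplicity $4$ on $(-1,1)$.
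\end{rem}

\begin{rem}\label{rem:snake}
Unimodularity cannot be dropped in (b). Let $X$ have vertices $(n,k)$, $0\le k<2^n$, with edges from $(n,k)$ to $(n,k+1)$, $(n+1,2k)$ and $(n+1,2k+1)$. This graph is hyperbolic with boundary $[0,1]$, and $\phi(n,k)=k2^{-n}$ extends continuously to $\oX$; see \cite{Kai}.

Choose a ray $\Lambda=(x_m)$ without chords which descends the left side, crosses one level, descends the right side, crosses back, and so on. Make the $j$-th descent occupy the indices $m_j\le m\le m_j'$, with $m'_j/m_j\to\infty$. Let $V=0$ on $\Lambda$, and $V>0$ elsewhere with $\sum_{x\notin\Lambda}1/V(x)<\infty$. Then $\one_{X\setminus\Lambda}R$ is of trace class. So cutting $\Lambda$ from its complement changes the resolvent by a trace class operator, and the complement has discrete spectrum.

Take $f=\Pi_\ac\delta_v\ne0$. By the Birman--Kuroda theorem \cite[Chapter 6]{Ya}, $f_t=e^{-itH}f$ is asymptotic to a free wave on the half-line $\Lambda$. For such a wave, the distribution of $m/t$ converges to a measure on $(0,2]$. Hence, along $\eta_j=(m_jm_j')^{-1/2}$, the quantity
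\[
2\eta\int_0^\infty e^{-2\eta t}\langle f_t,\phi f_t\rangle\,\dd t=\int_\R\frac\eta\pi\langle Rf,\phi Rf\rangle\,\dd E
\]
approaches $0$ and $\|f\|^2$ alternately. If Theorem~\ref{thm:hyp}(i) held, the last integrand would converge almost everywhere, since $\eta\|R(\delta_v-f)\|^2\to0$ Lebesgue-almost everywhere. It is dominated by $\frac\eta\pi\|Rf\|^2$, which converges in $L^1$. So the integral would converge, a contradiction.
\end{rem}

\end{document}
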